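\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1}\ {\em #2}\medskip}

\begin{document}

\begin{center}
{\large \bf A linear curvature estimate for the Ricci flow on K\"ahler manifolds of nonnegative bisectional curvature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.4cm}

\section{The main result}

We show that along the normalized Ricci flow on a compact K\"ahler manifold with nonnegative bisectional curvature, the curvature exceeds its initial maximum by at most a factor depending only on the dimension.

For a K\"ahler metric $g$ on a manifold $M^n$ of complex dimension $n$, let
$\omega=\frac{\sqrt{-1}}{2}g_{i\bar j}dz^i\wedge d\bar z^j$,
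$\rho=\frac{\sqrt{-1}}{2}R_{i\bar j}dz^i\wedge d\bar z^j$ and $R=g^{i\bar j}R_{i\bar j}$
be its K\"ahler form, Ricci form and scalar curvature. If $M^n$ is compact and the metric $\widetilde g$ satisfies
\begin{equation}\label{class}
[\widetilde\omega]=\pi c_1(M^n),
\end{equation}
then the normalized K\"ahler-Ricci flow
\begin{equation}\label{nkrf}
\frac{\partial}{\partial t}g_{i\bar j}=-R_{i\bar j}+g_{i\bar j},\qquad g(0)=\widetilde g,
\end{equation}
has a solution for all $t\ge0$ (Cao \cite{Ca85}). Its average scalar curvature equals $n$, and it preserves nonnegative bisectional curvature (Bando \cite{Ba}, Mok \cite{Mo}).

\stmt{Main Theorem}{There are positive constants $C(n)$ and $\delta(n)$ with the following property. Let $\widetilde g$ be a K\"ahler metric of nonnegative holomorphic bisectional curvature on a compact manifold $M^n$, satisfying (\ref{class}), and let $K$ be the maximum of its scalar curvature. Then the solution of (\ref{nkrf}) satisfies
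\[
R(x,t)\le C(n)\big(1+Ke^{-\delta(n)t}\big)\qquad\text{for all }x\in M^n,\ t\ge0 .
\]
In particular, with another dimensional constant,
\[
\sup_{M^n\times[0,\infty)}|Rm|\le C(n)\max_{M^n}|Rm(\widetilde g)| .
\]}

The linear dependence on $K$ is optimal at every fixed time. Indeed, let $\widetilde g$ be the product of $n$ copies of a rescaled time slice of the King-Rosenau ancient solution on $S^2$ (see \cite{CK}). Then $K$ can be arbitrarily large. The unnormalized scalar curvature of this solution increases with time, so $\max R(\cdot,t)\ge Ke^{-t}$ for all $t$.

A bound independent of $t$ was first obtained by Hamilton \cite{Ha} for $n=1$. In that dimension Andrews-Bryan \cite{AB} later found an explicit bound by isoperimetric comparison. In higher dimensions boundedness is due to Chen-Tian \cite{CT}, who used a K\"ahler-Einstein metric, and to Cao-Chen-Zhu \cite{CCZ}, who used the Harnack inequality and Perelman's no local collapsing theorem \cite{Pe}. Perelman bounded the scalar curvature on every Fano manifold (see \cite{ST}). Jiang \cite{Ji} reduced the data entering Perelman's bound to the volume, a lower Ricci bound and a diameter bound for $\widetilde g$, at the cost of a negative power of $t$. As far as we know, the dependence on $\widetilde g$ in the published higher dimensional estimates is either unspecified or far from linear in $K$. For example, the bound of \cite{CCZ} is exponential in the square of a diameter bound, which comes from a non-collapsing constant that may degenerate as $K\to\infty$. The maximum principle gives a linear bound only up to a time of order $1/K$.

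As in \cite{CCZ}, our proof uses Cao's Harnack inequality and no K\"ahler-Einstein metric. In place of Perelman's theorem we apply the length-area method to holomorphic curves: to discs for bounded times, and to the rational curves of Koll\'ar-Miyaoka-Mori \cite{KMM} for large times. The argument with discs also applies to the unnormalized flow
\begin{equation}\label{krf}
\frac{\partial}{\partial t}g_{i\bar j}=-R_{i\bar j},\qquad g(0)=\widetilde g,
\end{equation}
on noncompact manifolds.

\stmt{Theorem (noncompact case)}{Let $(M^n,\widetilde g)$ be a complete K\"ahler manifold with nonnegative bisectional curvature, scalar curvature $\widetilde R\le K$ and injectivity radius at least $K^{-1/2}$. Assume that $\widetilde\omega$ vanishes on $\pi_2(M^n)$. Then (\ref{krf}) has a solution for all $t\ge0$, with
\[
R(x,t)\le C(n)K .
\]
Moreover, the average of $\widetilde R$ over any ball of radius $r$ is at most $C(n)\sqrt K/r$.}

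A complete noncompact manifold of bounded positive sectional curvature is contractible, and its injectivity radius is bounded below in terms of the upper curvature bound (Gromoll-Meyer, Toponogov; see \cite[Appendix B]{CK}). So on every such K\"ahler manifold the flow satisfies $R\le C(n)\sup\widetilde R$ for all time.

Shi \cite{Sh97} obtained bounded long time solutions by assuming that the averages of $\widetilde R$ decay linearly, uniformly in the center; see also Ni-Tam \cite{NT}. For positive bisectional curvature, Chen-Zhu \cite{CZ} proved linear decay with a constant depending on the center. The gap between these two statements is pointed out in \cite{Zh}. The recent preprint \cite{OA} on Yau's uniformization conjecture needs no curvature bound and gives $\int_0^tR(x,s)\,ds\le C_x(1+t)$, again with a constant depending on the point.

\medskip
\noindent{\bf Remark}\ The example above shows that $\delta(n)\le1$. We expect that $\delta(n)=1$ is admissible, but we do not prove this. We also do not know whether the injectivity radius assumption in the noncompact theorem can be dropped.

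\section{The proof}

From now on $c$ and $C$ denote positive constants depending only on $n$. We write $dd^c=\frac{\sqrt{-1}}{2}\partial\bar\partial$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, and we measure lengths so that $\omega$ is the area form on holomorphic curves. Nonnegative bisectional curvature implies $0\le\rho\le R\omega$ and $|Rm|\le CR$.

Let $\widetilde g$ be complete, with nonnegative bisectional curvature and $\widetilde R\le K$. By \cite{Ba,Mo,Sh89,Sh97}, the flow (\ref{krf}) has a solution on a maximal interval $[0,T)$ whose bisectional curvature is nonnegative and bounded on compact time intervals. If $T<\infty$, the curvature is unbounded as $t\to T$. Since $\partial_tR\le\Delta R+R^2$, we have $R\le2K$ for $t\le1/(2K)$. We need two further known facts.

\stmt{The Harnack inequality (Cao \cite{Ca92,Ca97})}{Along (\ref{krf}), $tR(x,t)$ is nondecreasing in $t$. Consequently $(e^t-1)R(x,t)$ is nondecreasing along (\ref{nkrf}).}

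\stmt{Holomorphic charts (see Wu-Yau \cite[Theorem 9]{WY})}{Suppose a complete K\"ahler metric satisfies $|\nabla^kRm|\le C_kQ^{1+k/2}$ for all $k\ge0$, where $C_k$ depends only on $k$ and $n$. Then for every $x$ there is a holomorphic immersion of the ball $\{|z|<cQ^{-1/2}\}\subset\mathbb C^n$, sending $0$ to $x$, for which the pulled back metric lies between $c$ and $C$ times the Euclidean metric.}

Our estimates on holomorphic curves hold for complete metrics of nonnegative bisectional curvature such that
\begin{equation}\label{hyp}
R\le K,\qquad \inj\ge K^{-1/2},\qquad \int_{S^2}f^*\omega\in\alpha\mathbb Z\ \text{ for all }f:S^2\to M^n .
\end{equation}
Here $0<\alpha\le\infty$, and $\infty\mathbb Z$ means $\{0\}$. Under (\ref{class}) we may take $\alpha=\pi$. In the compact case the second condition will follow from the first, by Klingenberg's argument \cite{Kl} with the variation field of Tsukamoto \cite{Ts}. We recall how.

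\stmt{The injectivity radius estimate}{A compact K\"ahler manifold with nonnegative bisectional curvature, positive holomorphic sectional curvature and $R\le K$ has $\inj\ge cK^{-1/2}$.}

The conjugate radius is at least $cK^{-1/2}$. Suppose that the injectivity radius $i$ is smaller than the conjugate radius. Then there is a closed geodesic $\gamma$ of length $2i$. The field $J\gamma'$ is parallel and periodic, and the second variation of length along it is negative. So $\gamma$ is a smooth limit of closed curves $\gamma_\epsilon$ of length less than $2i$. Each $\gamma_\epsilon$ lifts, by the exponential map at $\gamma_\epsilon(0)$, to a closed curve through the origin in the ball of radius $i$. These exponential maps are local diffeomorphisms on slightly larger balls, so the lifts subconverge to a closed lift of $\gamma$ through the origin. But such a lift is a straight segment, a contradiction.

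\stmt{The isoperimetric inequality}{Assume (\ref{hyp}). Let $\Sigma\subset\mathbb P^1$ be a compact region with smooth boundary and let $f:\Sigma\to M^n$ be holomorphic. Let $A=\int_\Sigma f^*\omega$, and let $L$ be the length of $f|_{\partial\Sigma}$. Then
\begin{equation}\label{iso}
L^2\ge c\min\{K^{-1},\dist(A,\alpha\mathbb Z)\}.
\end{equation}}

This is a familiar argument in the theory of holomorphic curves (cf.\ \cite[Chapter 4]{MS}). Normal coordinates are $2$-bi-Lipschitz on balls of some radius $r_0=cK^{-1/2}$, and we may assume $L<r_0$. A boundary curve of length $L_j$ then lies in such a ball, and the cone over it is a disc of area at most $CL_j^2$. Attaching these discs to $f$ produces finitely many spheres, over which $\omega$ has total integral in $\alpha\mathbb Z$. Hence $\dist(A,\alpha\mathbb Z)\le C\sum L_j^2\le CL^2$.

\medskip
For a holomorphic map $f$ from the closed unit disc to $M^n$ and a real $(1,1)$-form $\eta$, consider the Nevanlinna characteristic
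\[
\mathcal T_f(\eta)=\int_{-\infty}^0\Big(\int_{|\zeta|<e^s}f^*\eta\Big)ds .
\]
For a smooth function $w$ on $M^n$, Jensen's formula reads
\begin{equation}\label{jensen}
\mathcal T_f(dd^cw)=\frac14\int_0^{2\pi}\big[w(f(e^{\sqrt{-1}\theta}))-w(f(0))\big]\,d\theta .
\end{equation}

\stmt{The disc estimate}{Assume (\ref{hyp}). If $\lambda=\frac12\log(K|f'(0)|^2)$ is positive, then
\begin{equation}\label{disc}
\mathcal T_f(\omega)\ge c\lambda\min\{\lambda/K,\ \alpha\}.
\end{equation}}

Let $A(s)$ and $L(s)$ be the area and the boundary length of $f$ on $\{|\zeta|\le e^s\}$. The Bochner formula gives $\partial_\zeta\partial_{\bar\zeta}|f'|^2\ge-K|f'|^4$. By the mean value inequality for such functions \cite[Section 4.3]{MS}, there is an absolute constant $\epsilon_0\in(0,\pi/8)$ such that
\[
A(s)\le\epsilon_0/K\quad\Longrightarrow\quad e^{2s}|f'(0)|^2\le 8A(s)/\pi .
\]
Since $e^{-2\lambda}|f'(0)|^2=1/K$, it follows that $A(-\lambda)>\epsilon_0/K$. The Cauchy-Schwarz inequality gives $2\pi A'(s)\ge L(s)^2$. So by (\ref{iso}), $A'(s)\ge c/K$ whenever $s\ge-\lambda$ and $A(s)\le\alpha/2$. Therefore $A\ge c\min\{\lambda/K,\alpha\}$ on $[-\lambda/2,0]$, and integration gives (\ref{disc}).

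\medskip
When $\alpha$ is large, the lower bound (\ref{disc}) is quadratic in $\lambda$. The flow will provide discs whose characteristic is at most linear in $\lambda$. Comparing the two gives the first half of the Main Theorem.

\stmt{The estimate for the unnormalized flow}{If $\widetilde g$ satisfies (\ref{hyp}), then the solution of (\ref{krf}) satisfies
\begin{equation}\label{short}
R(x,t)\le CK\qquad\text{for }0\le t<\min\{T/2,\ c\alpha\}.
\end{equation}}

Subscripts will denote time. Put $Q(t)=\max\{K,\sup R(\cdot,t)\}$ and
\[
F=\int_0^tR\,ds,\qquad w=\int_0^tsR\,ds,\qquad \Phi=\int_0^tF\,ds .
\]
Then $\omega_t^n=e^{-F}\omega_0^n$, as in \cite{Sh97}, and $0\le w\le tF$. From $\partial_t\omega=-\rho$ and $\partial_t\rho=dd^cR$ we get
\begin{equation}\label{ident}
\omega_0+dd^cw=\omega_t+t\rho_t,\qquad \omega_t=\omega_0-t\rho_0-dd^c\Phi .
\end{equation}
We claim that there is $c_1=c_1(n)>0$ such that
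\begin{equation}\label{F}
F(x,t)\le C\Big(Kt+\log\frac{Q(t)}K\Big)\qquad\text{for }\frac1{2K}\le t<\min\{T,c_1\alpha\}.
\end{equation}

Fix $x$ and $t$, and abbreviate $F=F(x,t)$ and $Q=Q(t)$. The Harnack inequality gives $R\le2Q$ on the time interval $[t/2,t]$, whose length is at least $1/(4Q)$. By Shi's derivative estimates \cite{Sh89}, $|\nabla^kRm|\le C_kQ^{1+k/2}$ at time $t$. Since $\omega_0^n=e^F\omega_t^n$ at $x$, there is a vector $v$ at $x$ with $|v|_t=1$ and $|v|_0^2\ge e^{F/n}$. Restricting a holomorphic chart for $g(t)$ to a line, we find a holomorphic map $f$ of the closed unit disc with
\[
f(0)=x,\qquad f'(0)=cQ^{-1/2}v,\qquad |f'|_t^2\le C/Q\ \text{ everywhere}.
\]
As $\rho_t\le Q\omega_t$ and $1/Q\le2t$, we have $\mathcal T_f(\omega_t+t\rho_t)\le Ct$. By (\ref{jensen}) and $0\le w\le tF$, we have $\mathcal T_f(dd^cw)\ge-\frac\pi2tF$. The first identity in (\ref{ident}) now gives
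\begin{equation}\label{upper}
\mathcal T_f(\omega_0)\le Ct(1+F).
\end{equation}
On the other hand, with respect to the initial metric,
\[
2\lambda=\log(K|f'(0)|_0^2)\ge \frac Fn-\log\frac QK-C_1 .
\]
If $F\le1+2n(\log(Q/K)+C_1)$, then (\ref{F}) holds because $Kt\ge1/2$. Otherwise $F\ge1$ and $\lambda\ge F/(4n)$, so (\ref{disc}) and (\ref{upper}) yield $\min\{F/K,\alpha\}\le C_2t$. With $c_1=1/C_2$ this forces $F\le C_2Kt$. The claim is proved.

To deduce (\ref{short}), it suffices to bound $Q(t_*)$ when $t_*\ge1/(2K)$ and $2t_*<\min\{T,c_1\alpha\}$. Choose $t\in[t_*,2t_*)$ at which $(2t_*-t)^2Q(t)$ is at least half of its supremum over this interval. Put $d=2t_*-t$, $t'=t+d/2$ and $y=Q(t)/K$. Then
\[
Q(t')\le8Q(t),\qquad Q(t_*)\le2Q(t),\qquad (d/t_*)^2y\ge1/2 .
\]
We may assume $y>1$, so that $Q(t)=\sup R(\cdot,t)$. By the Harnack inequality, $F(x,t')\ge\frac d4R(x,t)$ for every $x$. Apply (\ref{F}) at time $t'$, take the supremum over $x$ and divide by $Kt_*\ge1/2$. The result is
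\[
\sqrt{y/2}\le(d/t_*)\,y\le C(1+\log y).
\]
Hence $y\le C$ and $Q(t_*)\le CK$, which proves (\ref{short}).

\medskip
For large times we apply (\ref{iso}) to closed curves, which are supplied by the following theorem.

\stmt{Rational curves (Koll\'ar-Miyaoka-Mori \cite{KMM})}{On a Fano manifold of dimension $n$, two general points lie on an irreducible rational curve whose anticanonical degree is bounded in terms of $n$.}

\stmt{The oscillation estimate}{Let $M^n$ be compact and let $\omega\in\pi c_1(M^n)$ satisfy (\ref{hyp}). Then
\begin{equation}\label{diam}
\diam M^n\le C\sqrt K ,
\end{equation}
and every smooth function $\varphi$ with $\omega+dd^c\varphi\ge0$ satisfies
\begin{equation}\label{osc}
\osc\varphi\le C\big(K+\log(2+\max|\nabla\varphi|)\big).
\end{equation}}

Note that $K\ge n$. Let $\varphi$ at first be any smooth function with $|\nabla\varphi|\le\Lambda$. Let $f:\mathbb P^1\to M^n$ be a nonconstant holomorphic map of area $\pi k$, where $k\le C$. We give $\mathbb P^1$ the metric $f^*\omega$, which degenerates at finitely many points, and put $\psi=\varphi\circ f$. Let $A(y)$ be the area of $\{\psi>y\}$ and $L(y)$ the length of $\{\psi=y\}$. Set
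\[
m(a)=\min\{K^{-1},\dist(a,\pi\mathbb Z)\}.
\]
Almost every $y\in(\min\psi,\max\psi)$ is a regular value whose level set avoids the degenerate points. For such $y$, (\ref{iso}) gives
\begin{equation}\label{co1}
-A'(y)=\int_{\psi=y}\frac{dl}{|\nabla\psi|}\ge\frac{L(y)}\Lambda\ge\frac{c\sqrt{m(A(y))}}\Lambda .
\end{equation}
If $\omega+dd^c\varphi\ge0$, then $\int_{\psi=y}|\nabla\psi|\,dl=-4\int_{\psi>y}dd^c\psi\le4\pi k$. In that case the Cauchy-Schwarz inequality also gives
\begin{equation}\label{co2}
-A'(y)\ge\frac{L(y)^2}{4\pi k}\ge c\,m(A(y)).
\end{equation}
The function $A$ is strictly decreasing on $(\min\psi,\max\psi)$. So $m(A(y))$ vanishes for only finitely many $y$, and $\int G(A(y))|A'(y)|\,dy\le\int_0^{\pi k}G(a)\,da$ for every Borel function $G\ge0$. Thus (\ref{co1}) implies
\[
\osc\psi\le C\Lambda\int_0^{\pi k}\frac{da}{\sqrt{m(a)}}\le C\Lambda\sqrt K .
\]
When $\omega+dd^c\varphi\ge0$, (\ref{co1}) and (\ref{co2}) together imply
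\[
\osc\psi\le C\int_0^{\pi/2}\Big(K+\min\Big\{\frac1a,\frac\Lambda{\sqrt a}\Big\}\Big)da\le C\big(K+\log(2+\Lambda)\big).
\]
The pairs of points joined by such maps $f$ are dense in $M^n\times M^n$, so both bounds hold for $\osc\varphi$. The second is (\ref{osc}). The first, applied to smooth approximations of distance functions, gives (\ref{diam}).

\bigskip
We now prove the Main Theorem. Let $g(t)$ solve (\ref{nkrf}), and put
\[
q(t)=\max R(\cdot,t)\ge n .
\]
By (\ref{class}), the Ricci curvature of $\widetilde g$ is positive somewhere. Hence $g(t)$ has positive holomorphic sectional curvature for $t>0$ \cite[Proposition 1.1]{Mo}. Starting the flow from $g(\epsilon)$ and letting $\epsilon\to0$, we may assume this at $t=0$ as well. By the injectivity radius estimate, each $g(a)$ then satisfies (\ref{hyp}) with $\alpha=\pi$ and with $Cq(a)$ in place of $K$. The solution of (\ref{krf}) starting from $g(a)$ is $(1-s)\,g(a-\log(1-s))$, $0\le s<1$. So (\ref{short}) gives $q(t)\le Cq(a)$ for $a\le t\le a+c$, and by iteration
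\begin{equation}\label{growth}
q(t)\le Ce^{C(t-a)}q(a)\qquad\text{for }0\le a\le t .
\end{equation}

Let $u$ be the Ricci potential of $g(t)$, defined by
\[
\omega-\rho=dd^cu,\qquad \langle e^{-u}\rangle=1,
\]
where $\langle\cdot\rangle$ is the average with respect to $\omega_t^n$. Then $\Delta u=n-R$, and $\langle u\rangle\ge0$ by Jensen's inequality. We shall prove that
\begin{equation}\label{A}
q(t)\le C(1+\langle u\rangle)\qquad\text{for }t\ge1,
\end{equation}
and that
\begin{equation}\label{B}
\int_a^b\langle u\rangle\,dt\le C\big(q(a)+b-a\big)\qquad\text{for }0\le a<b .
\end{equation}

Fix $t$, write $q=q(t)$, and let $D\le C\sqrt q$ be the diameter of $g(t)$. Let $P_s=e^{s\Delta}$ be the heat semigroup of this fixed metric. Since the Ricci curvature is nonnegative, we have the standard bound $|\nabla P_s\psi|\le Cs^{-1/2}\max|\psi|$, and the kernel of $P_s$ at $x$ is at most $C/\Vol B(x,\sqrt s)$ \cite{LY}. The identity $u=P_su-\int_0^sP_\sigma\Delta u\,d\sigma$ gives
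\[
\max|\nabla u|\le Cs^{-1/2}D\max|\nabla u|+Cs^{1/2}q .
\]
Taking $s$ to be a large multiple of $D^2$, we obtain the rough bound
\begin{equation}\label{grad}
|\nabla u|\le Cq^{3/2},
\end{equation}
which will be used only under a logarithm.

To prove (\ref{A}), let $t\ge1$ and $h=u(\cdot,t)-\min u(\cdot,t)$. Along the flow, $\partial_su-\Delta u-u$ is constant in space. After adding a suitable function of $s$ to $e^{t-s}u(\cdot,s)$, we therefore get a solution $v$ of $\partial_sv=\Delta v$ with $v(\cdot,t)=h$. By the maximum principle $v\ge0$. Since $\partial_sv=e^{t-s}(n-R)$,
\[
\int_t^{t+1}e^{t-s}\big(R(x,s)-n\big)\,ds\le h(x).
\]
The Harnack inequality gives $R(x,s)\ge R(x,t)/(e+1)$ on this interval. Hence
\begin{equation}\label{qh}
q\le C(1+\max h).
\end{equation}

Next we replace the maximum of $h$ by its average. Run (\ref{krf}) from $g(t)$ for a time $\epsilon\le1/2$. By (\ref{growth}), the corresponding function $\Phi$ satisfies $0\le\Phi\le C\epsilon^2q$. By the second identity in (\ref{ident}),
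\[
0<\omega-\epsilon\rho-dd^c\Phi=(1-\epsilon)\omega+dd^c(\epsilon h-\Phi),
\]
so $-\epsilon\Delta h\le n-\Delta\Phi$. With $s=\epsilon^2q$ it follows that
\[
h-P_sh=-\int_0^sP_\sigma\Delta h\,d\sigma\le\frac{ns+\Phi-P_s\Phi}{\epsilon}\le C\epsilon q .
\]
As $\sqrt s\ge c\epsilon D$, the kernel bound and Bishop-Gromov comparison give $P_sh\le C\epsilon^{-2n}\langle h\rangle$. Inserting these two bounds in (\ref{qh}) and fixing a small $\epsilon=\epsilon(n)$, we find
\[
q\le C(1+\langle h\rangle)=C(1+\langle u\rangle-\min u).
\]
By (\ref{grad}), $u\le\min u+1$ on a ball of radius $cq^{-3/2}$. This ball carries at least the fraction $cq^{-4n}$ of the total volume. Since $\langle e^{-u}\rangle=1$, we get $-\min u\le C+4n\log q$. Absorbing the logarithm into the left side proves (\ref{A}).

To prove (\ref{B}), let $\varphi_t=\int_a^tu\,ds$, so that $\omega_t=\omega_a+dd^c\varphi_t$, and let $V=\int\omega_a^n$. The Aubin-Mabuchi energy
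\[
E(t)=\frac1{(n+1)V}\sum_{j=0}^n\int\varphi_t\,\omega_a^j\wedge\omega_t^{n-j}
\]
satisfies $E(a)=0$ and $E'=\langle u\rangle$. Therefore
\[
\int_a^b\langle u\rangle\,dt=E(b)\le\max\varphi_b .
\]
The volume forms $e^{-u_t}\omega_t^n$ and $e^{-\varphi_t-u_a}\omega_a^n$ both have Ricci form $\omega_t$, so they are proportional. The function $Z(t)=V^{-1}\int e^{-\varphi_t-u_a}\omega_a^n$ thus satisfies $Z(a)=1$ and
\[
(\log Z)'=\langle e^{-u}\log e^{-u}\rangle\ge0,
\]
by Jensen's inequality. So $Z(b)\ge1$, and $\min\varphi_b\le0$. It remains to bound $\osc\varphi_b$. Since $\rho\ge0$, we have $\omega_t\le e^{t-a}\omega_a$. With (\ref{grad}) and (\ref{growth}) this gives
\[
|\nabla\varphi_b|_{g(a)}\le C\int_a^be^{(t-a)/2}q(t)^{3/2}dt\le Ce^{C(b-a)}q(a)^{3/2}.
\]
Now (\ref{osc}), applied to the metric $g(a)$, yields $\osc\varphi_b\le C(q(a)+b-a)$. This proves (\ref{B}).

Combining (\ref{A}) and (\ref{B}), we obtain a constant $C_3=C_3(n)$ such that
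\[
\int_a^bq(t)\,dt\le C_3\big(q(a)+b-a\big)\qquad\text{for }1\le a<b .
\]
Put $\ell=2C_3$ and take $b=a+2\ell$. Then some $a'\in[a+\ell,a+2\ell]$ satisfies $q(a')\le\frac12q(a)+\ell$. Starting from $a_0=1$, we get times $a_k$ with
\[
\ell\le a_{k+1}-a_k\le2\ell,\qquad q(a_k)\le2^{-k}q(1)+2\ell .
\]
By (\ref{growth}), $q\le CK$ on $[0,1]$ and $q\le Cq(a_k)$ on $[a_k,a_{k+1}]$. Hence, with $\delta=(\log2)/(2\ell)$,
\[
q(t)\le C(1+Ke^{-\delta t})\qquad\text{for all }t\ge0 .
\]
The second assertion of the Main Theorem follows, because $K\ge n$ and $|Rm|$ is comparable to $R$.

\bigskip
We turn to the noncompact theorem. Here (\ref{hyp}) holds with $\alpha=\infty$, so the curvature bound follows from (\ref{short}) once we know that $T=\infty$. Suppose $T<\infty$. Choose $t_j\to T$ and $x_j$ with $R(x_j,t_j)\ge Q(t_j)/2\to\infty$, and rescale by $Q(t_j)$ about $(x_j,t_j)$. The Harnack inequality bounds the rescaled curvature on the interval corresponding to $[t_j/2,t_j]$. Perelman's no local collapsing theorem holds on finite time intervals for complete flows of bounded curvature whose initial injectivity radius is positive \cite[Theorem 26.2]{KL}. So a subsequence converges to a nonflat complete ancient K\"ahler solution of nonnegative bisectional curvature, which is $\kappa$-noncollapsed on all scales.

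By a theorem of Y.~Li \cite[Theorem 1.1]{Li}, such a solution is the product of some $\mathbb C^k$ and a compact Hermitian symmetric space. Being nonflat, it contains a rational curve on which the K\"ahler form and the Ricci form both have positive integral. For large $j$ this gives a sphere in $M^n$ on which $\omega_{t_j}+t_j\rho_{t_j}$ has positive integral. By (\ref{ident}), so does $\omega_0$, contrary to our assumption. Thus $T=\infty$ and $R\le CK$.

It follows that $0\le\Phi\le CKt^2$ for all $t$. The second identity in (\ref{ident}) gives $t\widetilde R\le n-\Delta_0\Phi$. Multiply this by a cutoff function $\chi$ which equals $1$ on $B(x,r)$, is supported in $B(x,2r)$, and satisfies $0\le\chi\le1$ and $|\Delta_0\chi|\le Cr^{-2}$ \cite{CC}. After integration by parts and volume doubling,
\[
\frac1{\Vol B(x,r)}\int_{B(x,r)}\widetilde R\,dV\le C\Big(\frac1t+\frac{Kt}{r^2}\Big).
\]
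The choice $t=r/\sqrt K$ completes the proof.

\medskip
We close by noting that condition (\ref{class}) can be dispensed with. By Mok's theorem \cite{Mo}, the universal cover of any compact K\"ahler manifold of nonnegative bisectional curvature is the isometric product of a flat factor and of Fano manifolds with $b_2=1$. Each Fano factor satisfies (\ref{class}) after scaling. Applying the Main Theorem to each of them, we see that the solution of (\ref{krf}) satisfies
\[
R(x,t)\le\frac{C(n)\max\widetilde R}{1-t/T}
\]
on its whole interval of existence $[0,T)$.

\end{document}
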